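\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\title{Primitive Quantum Symmetry Groups of Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an infinite transitive quantum permutation group of prime degree is doubly transitive. We also determine all weakly group-theoretical finite quantum groups that act primitively on a finite space. Together these results give Burnside's theorem for all infinite quantum permutation groups and all weakly group-theoretical finite ones.
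\end{abstract}

\maketitle

\section{Introduction}

After classifying the quantum groups acting on four points, Banica and Bichon \cite{BB} asked: \emph{does Burnside's theorem have an analogue for quantum permutation groups?} The classical theorem says that a transitive permutation group of prime degree $p$ is either doubly transitive or a group of affine maps of $\Z/p$.

This question is part of a larger one. Wang \cite{Wa} constructed the universal quantum symmetry groups of finite spaces, that is, of finite dimensional $C^*$-algebras. One would like to know their quantum subgroups. A full list is out of reach, because the dual of any group generated by finitely many torsion elements is a quantum permutation group. As in classical permutation group theory, one therefore asks for the \emph{primitive} ones, which preserve no proper quotient space. In prime degree every transitive action is primitive.

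We prove two theorems. The first has no extra hypothesis: a transitive quantum permutation group of prime degree is doubly transitive or finite. The second shows that a primitive finite quantum symmetry group of any finite space belongs to one of three explicit families, provided it is weakly group-theoretical. Two of the families are cocycle twists of finite groups. The third contains quantum groups such as bicrossed products built from the Mathieu groups of degrees $11$ and $23$. In prime degree we obtain a complete list, and Burnside's alternative follows.

We have not been able to remove the hypothesis from the second theorem, so our answer to the question of Banica and Bichon is not unconditional in the finite case. However, no finite quantum group violating the hypothesis is known, and whether one exists is part of an open problem of Etingof, Nikshych and Ostrik \cite{ENO}. Our results show that any counterexample to Burnside's alternative would settle that problem.

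The closest earlier results differ from ours in three respects. First, \cite{BBC} treats certain graphs of prime order that already have a classical automorphism of order $p$, while we assume no classical symmetry. Second, the subfactor classifications \cite{IMPPS,AMP}, applied to five points in \cite{Ba2}, bound the index, and the Goldman-type theorems of \cite{Iz} prescribe the principal graph. We do neither. Third, the theorem of Kac and Zhu \cite{Zh} concerns quantum groups of prime \emph{order}. Here only the space has prime size.

Several ideas come from elsewhere. The first theorem combines the work of Hanaki and Uno \cite{HU} on association schemes with Ollivier's Bonnet--Myers argument for Markov chains \cite{Ol}. The new step is a contraction estimate on the principal graph. The second theorem uses reduction along Tannakian subcategories \cite{DGNO,ENO} and Natale's theorem on cores \cite{Na}.

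The paper is arranged as follows. Sect.~2 defines primitivity and states the results we quote. Sect.~3 describes the three families. Sect.~4 treats finite quantum groups, and Sect.~5 treats infinite ones. The main result is assembled in Sect.~6.

\medskip\noindent
\emph{Convention on terminology.} Quantum groups are compact. A quantum group $G$ is finite if $C(G)$ is finite dimensional, and this dimension is its order.

\medskip\noindent
\emph{Notation.} $X_N$ is the space with $N$ points and $S_N^+$ is its quantum permutation group. $I$ and $J$ are the identity and all-ones matrices. $\cZ(\cC)$ is the Drinfeld center of $\cC$. $\Rep^\psi K$ is the category of projective representations of a finite group $K$ with cocycle $\psi$.

\section{The notion of a primitive quantum transformation group}

\begin{df}
Let $G$ act faithfully on a finite space $B\neq\C$. The action is \textbf{primitive} if it is ergodic and $\C$ and $B$ are the only invariant unital $*$-subalgebras.

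Let $G\subset S_N^+$, with fundamental representation $u$. We call $G$ \textbf{transitive} if its action on $C(X_N)$ is ergodic, and \textbf{doubly transitive} if $\End(u)$ is spanned by $I$ and $J$.
\end{df}

If $G\subset S_N^+$ is transitive, every matrix in $\End(u)$ has constant diagonal, since its diagonal is a fixed vector. An invariant subalgebra corresponds to a partition of $X_N$. The diagonal entries of the orthogonal projection onto it are the inverses of the block sizes. So all blocks have equal size, and transitive implies primitive when $N$ is prime.

An ergodic action makes $B$ a connected Q-system in $\Rep G$. Its sub-Q-systems are the invariant unital $*$-subalgebras. This suggests the following definition.

\begin{df}
A \textbf{primitive pair} $(\cC,B)$ is a unitary fusion category $\cC$ with a connected Q-system $B\ne1$ that generates $\cC$ and has no sub-Q-systems other than $1$ and $B$.

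The \textbf{dual pair} $(\cC',B')$ consists of the category of $B$-bimodules in $\cC$ and the Q-system $B'=B\otimes B$.

A \textbf{form} of $(\cC,B)$ is a finite quantum group acting on a finite space, obtained from $(\cC,B)$ by a unitary fiber functor.
\end{df}

By Tannaka--Krein duality, the primitive actions of finite quantum groups are exactly the forms of primitive pairs.

The dual of the dual pair is the original one, and $\dim\End(B')=\dim\End(B)$. The dual of a primitive pair is primitive. Indeed, every bimodule is a summand of some $B\otimes W\otimes B$, so $B'$ generates $\cC'$. Moreover, the sub-Q-systems of $B$ and $B'$ correspond bijectively \cite{Bi}.

We do not distinguish between tensor equivalences of unitary fusion categories and unitary ones, since each of the former is isomorphic to one of the latter \cite{Re}.

\begin{df}[\cite{ENO}]
A fusion category is \textbf{weakly group-theoretical} if it is Morita equivalent to one obtained from the category of vector spaces by finitely many extensions graded by finite groups. A finite quantum group $G$ is weakly group-theoretical if $\Rep G$ is.
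\end{df}

This class of quantum groups contains all finite groups and is closed under duality and twisting. It contains every quantum group of order $p^aq^b$ \cite{ENO} and every semisolvable one \cite{Na2}.

Let $\cE\simeq\Rep\Lambda$ be a maximal Tannakian subcategory of $\cZ(\cC)$. The de-equivariantization by $\Lambda$ of the centralizer of $\cE$ is called the \emph{core} of $\cZ(\cC)$ \cite{DGNO}. We quote three facts.

\begin{itemize}
\item[(a)] The image in $\cC$ of a Tannakian subcategory of $\cZ(\cC)$ generates a fusion subcategory equivalent to $\Rep\Gamma$ for a finite group $\Gamma$. (By \cite[Lemma 3.5]{DMNO} this subcategory consists of the modules over a connected \'etale algebra in the Tannakian category.)
\item[(b)] Suppose the forgetful functor $\cE\to\cC$ is fully faithful. Then $\cC$ is the $\Lambda$-equivariantization of the fusion category $\tilde\cC$ of modules over $C(\Lambda)\in\cE$, and $\cZ(\tilde\cC)$ is the core \cite[Proposition 2.10]{ENO}.
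\item[(c)] If $\cC$ is integral and weakly group-theoretical, then so is $\cZ(\cC)$ \cite[Proposition 4.1]{ENO}. The core of such a braided category is pointed, that is, all its simple objects are invertible \cite[Theorem 1.1]{Na}.
\end{itemize}

\section{Three families of primitive quantum groups}

Let $\Gamma$ be a finite group. The following pairs are primitive.

\begin{itemize}
\item[] \textbf{Type I.} $(\Rep\Gamma,\,C(\Gamma/H))$, where $\Gamma$ is a primitive permutation group with point stabilizer $H$.
\item[] \textbf{Type II.} $(\Rep\Gamma,\,M_n)$, where $\Gamma\subset PU(n)$ acts primitively on $M_n$.
\item[] \textbf{Type III.} The dual of a pair of type I.
\end{itemize}

In each case, a form has order $|\Gamma|$.

\begin{lem}\label{sym}
A primitive pair with $\cC\simeq\Rep\Gamma$ is of type I or II. The dual of a pair of type II is of type II.
\end{lem}

\begin{proof}
Here $B$ is a $C^*$-algebra with a primitive action of $\Gamma$. Its center is invariant, so $B$ is commutative or a matrix algebra.

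Suppose $B=\End(V)$. The equivariant $B$-bimodules are the spaces $V\otimes W\otimes\bar V$ with $W\in\Rep\Gamma$. Hence $\cC'\simeq\Rep\Gamma$, and $B'$ corresponds to $\End(\bar V)$.
\end{proof}

Call a cocycle $\psi$ on $K$ \emph{nondegenerate} if $\Rep^\psi K$ has only one simple object. That object then has dimension $|K|^{1/2}$. If all Sylow subgroups of $K$ are cyclic, its Schur multiplier vanishes, so a nondegenerate cocycle exists only for $K=1$.

\begin{prop}\label{forms}
(1). The forms of a pair of type I or II are the cocycle twists of $\Gamma$ given by subgroups $K$ with a nondegenerate cocycle $\psi$. In type I, the resulting finite space is commutative if and only if, for every $x\in\Gamma/H$, every irreducible $\psi$-representation of $K_x$ induces irreducibly to $K$.

(2). The forms of a pair of type III are given by transitive subgroups $F\subset\Gamma$ with a cocycle $\psi$ that is nondegenerate on $F\cap H$. The resulting finite space is
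\[
\bigoplus_\pi M_{\dim\pi/n},\qquad n=|F\cap H|^{1/2},
\]
where $\pi$ runs over the irreducible $\psi$-representations of $F$.
\end{prop}

\begin{proof}
A fiber functor is a module category $\mathcal N$ with one simple object. Modules over the resulting finite space are $B$-modules in $\mathcal N$, and their dimensions are their lengths in $\mathcal N$. The indecomposable module categories over $\Rep\Gamma$ are the categories $\Rep^\psi K$ \cite{Os}. Taking $\psi$ of modulus one makes them unitary.

(1). The first assertion follows at once. The simple $C(\Gamma/H)$-modules in $\Rep^\psi K$ are induced from the irreducible $\psi$-representations of the stabilizers $K_x$. The finite space is commutative exactly when they all have length one.

(2). By Morita equivalence, an indecomposable module category over the dual category consists of the $C(\Gamma/H)$-modules in some $\Rep^\psi F$. These are the $\psi$-twisted $F$-equivariant vector bundles on $\Gamma/H$. There is just one simple bundle exactly when $F$ is transitive and $\psi$ is nondegenerate on $F\cap H$.

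The modules over the dual Q-system in this category form $\Rep^\psi F$ again. The underlying bundle of $\pi$ is $C(\Gamma/H)\otimes\pi$, which has length $\dim\pi/n$.
\end{proof}

The parametrizations above are those of Ostrik, and the criterion in (1) goes back to \cite{MRV}.

Now let $\Gamma$ be transitive of prime degree $p$, and take for $F$ a subgroup of order $p$. All such subgroups are conjugate. The resulting form of type III acts on $X_p$. We denote it by $\Gamma^\vee$. It is Kac's bicrossed product for the factorization $\Gamma=FH$ (cf.\ \cite{BBN}).

\begin{prop}\label{vee}
Every form of type III acting on $X_p$, with $p$ prime, is some $\Gamma^\vee$.
\end{prop}

\begin{proof}
Put $F_0=F\cap H$. We must show that $F_0=1$. By Proposition \ref{forms}.(2), $F$ has $p$ irreducible $\psi$-representations $\pi_1,\dots,\pi_p$. Each restricts to the unique irreducible $\psi$-representation $\rho$ of $F_0$, of dimension $n$.

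Since $F\subset S_p$, a Sylow $p$-subgroup $P$ has order $p$, and $p\nmid n$. The class of $\psi$ therefore has order prime to $p$. So we may regard the $\pi_j$ as ordinary representations of a central extension $\tilde F$ of $F$ by a cyclic group of order prime to $p$.

Reduce modulo $p$. The module induced from $\rho$ is projective of dimension $pn$. Each of its summands has dimension divisible by $p$ and, by restriction to $F_0$, also by $n$. Hence it is indecomposable and has a unique simple quotient. The reduction of each $\pi_j$ is simple, because its restriction to $F_0$ is, and it is a quotient of the induced module by Frobenius reciprocity. Thus the characters of the $\pi_j$ agree on all elements of order prime to $p$.

Every other element of $\tilde F$ is a central multiple of an element of order $p$. The $p-1$ differences $\pi_j-\pi_1$ are linearly independent, so $F$ has at least $p-1$ conjugacy classes of $p$-cycles. This forces $N_F(P)=P$.

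Consequently $F$ contains $(p-1)|F|/p$ cycles of length $p$. Only $|F|/p$ elements remain, and they must form the stabilizer of every point. Hence $F_0=1$.
\end{proof}

\section{Finite primitive quantum groups}

\begin{thm}\label{fin}
Let $(\cC,B)$ be a primitive pair. If the core of $\cZ(\cC)$ is pointed, then the pair is of type I, II or III. This holds in particular if $\cC$ is integral and weakly group-theoretical.
\end{thm}

\begin{proof}
The last assertion is (c). Let $\cE\simeq\Rep\Lambda$ be a maximal Tannakian subcategory of $\cZ(\cC)$. Write $c_W:W\otimes V\to V\otimes W$ for the half-braiding of $V\in\cE$.

The canonical equivalence $\cZ(\cC)\simeq\cZ(\cC')$ sends $V$ to the bimodule $V\otimes B$, whose left action is defined using $c_B$. Let $\cE_1\subset\cC$ and $\cE_2\subset\cC'$ be the fusion subcategories generated by the images of $\cE$.

The largest subobject of $B$ lying in $\cE_1$ is a sub-Q-system, so it is $1$ or $B$. If it is $B$, then $\cC=\cE_1$, and we conclude by (a) and Lemma \ref{sym}. The same argument applies to the dual pair. We may therefore assume that
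\begin{align}
&\text{the only simple summand of $B$ in $\cE_1$ is the unit,}\label{a1}\\
&\text{the only simple summand of $B'$ in $\cE_2$ is the unit.}\label{a2}
\end{align}
We will show that $\cC$ is nevertheless the representation category of a finite group.

\emph{Step 1: the forgetful functor $\cE\to\cC$ is fully faithful.}
Let $V\in\cE$. By adjunction, the space of right $B$-module maps $B\to V\otimes B$ is isomorphic to $\Hom_{\cC'}(B',V\otimes B)$. By \eqref{a2} and the connectedness of $B'$, this space has the same dimension as $\Hom_{\cC'}(B,V\otimes B)$. Hence every right module map $B\to V\otimes B$ is a bimodule map.

Apply this to $v\otimes\mathrm{id}_B$, where $v:1\to V$ is any morphism in $\cC$. Evaluating left linearity on the unit of $B$ gives
\begin{equation}\label{cen}
c_W\circ(\mathrm{id}_W\otimes v)=v\otimes\mathrm{id}_W
\end{equation}
for $W=B$. The objects $W$ satisfying \eqref{cen} are closed under tensor products, sums and summands. Since $B$ generates $\cC$, all objects satisfy it. Thus $v$ is a morphism in $\cZ(\cC)$, and full faithfulness follows by rigidity.

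\emph{Step 2: the de-equivariantized pair is a group algebra.}
By (b), $\cC$ is the $\Lambda$-equivariantization of a fusion category $\tilde\cC$ with pointed center. Every simple object of $\tilde\cC$ is a summand of a central object. So $\tilde\cC$ is pointed, and its group $L$ of simple objects is abelian.

Let $\tilde B=C(\Lambda)\otimes B$ be the image of $B$ in $\tilde\cC$. It is a separable algebra, and it generates $\tilde\cC$. It is connected, because \eqref{a1} gives
\[
\Hom_{\tilde\cC}(1,\tilde B)=\Hom_\cC(1,C(\Lambda)\otimes B)=\C .
\]
Hence $\tilde B$ is a simple right module over itself. The multiplicity of $a\in L$ in $\tilde B$ is $\dim\Hom_{\tilde B}(a\otimes\tilde B,\tilde B)$. This is $1$ on the stabilizer of that module and $0$ elsewhere. The stabilizer is a subgroup that generates $L$, so it equals $L$. Therefore
\[
\tilde B=\bigoplus_{a\in L}\tilde B_a,\qquad \tilde B_a\cong a .
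\]
Multiplication $\tilde B_a\otimes\tilde B\to\tilde B$ is a nonzero map of simple modules. It follows that all the maps $\tilde B_a\otimes\tilde B_b\to\tilde B_{ab}$ are isomorphisms. By associativity, they make $a\mapsto\tilde B_a$ a tensor equivalence $\Phi$ from $L$-graded vector spaces, with trivial associator, onto $\tilde\cC$.

\emph{Step 3: the action of $\Lambda$ is untwisted.}
Denote this action by $T$. Since $\tilde B$ comes from $\cC$, there are algebra isomorphisms $t_\lambda:T_\lambda(\tilde B)\to\tilde B$ with $t_{\lambda\mu}=t_\lambda\circ T_\lambda(t_\mu)$. They restrict to isomorphisms
\[
T_\lambda(\tilde B_a)\longrightarrow\tilde B_{\lambda(a)},
\]
where $a\mapsto\lambda(a)$ is the induced action on $L$ by automorphisms.

These maps respect multiplication, so they form a monoidal natural isomorphism $T_\lambda\circ\Phi\to\Phi\circ\lambda$. The identity for $t_{\lambda\mu}$ says that they make $\Phi$ equivariant. Hence $\cC$ is the category of $\Lambda$-equivariant $L$-graded vector spaces:
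\[
\cC\simeq\Rep(\hat L\rtimes\Lambda).
\]
Lemma \ref{sym} now applies.
\end{proof}

\noindent\emph{Remark.} No fiber functor was used, so the theorem also applies to subfactors. Consider an irreducible finite depth subfactor of integer index with no proper intermediate subfactor. Its even part is integral. If the even part is weakly group-theoretical, then the standard invariant is that of a group-subgroup subfactor, of its dual, or of a projective representation of a finite group. The last case requires the index to be a square.

\section{Infinite quantum permutation groups of $X_p$}

Let $G\subset S_N^+$ be transitive, and put $B=C(X_N)$. The algebra $\End(u)$ contains $I$ and $J$, and it is closed under adjoints, transposes and the entrywise product. It is therefore the adjacency algebra of an association scheme (cf.\ \cite{LMR}). It has a basis of zero-one matrices $A_0=I,A_1,\dots,A_r$ with sum $J$. Double transitivity means $r=1$.

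We call $G$ \emph{pseudocyclic} if the following conditions hold, with $k=(N-1)/r$:
\begin{itemize}
\item $\End(u)$ is commutative;
\item $A_1,\dots,A_r$ have row sums $k$;
\item the minimal projections $E_1,\dots,E_r$ other than $J/N$ have rank $k$.
\end{itemize}
Hanaki and Uno \cite{HU} proved that every association scheme on a prime number of points has these three properties.

\begin{lem}\label{frame}
Suppose $G$ is pseudocyclic and $r\ge2$. Then there are $S_1,\dots,S_{r-1}\in\End(u)$ such that
\begin{equation}\label{two}
\sum_a S_a^*S_a=I-\frac JN,\qquad
\sum_a|S_a(y,x)|^2=\frac{1-\delta_{xy}}N .
\end{equation}
\end{lem}

\begin{proof}
Give $\End(u)$ the inner product $\Tr(S^*T)$. The orthogonal complement of $I$ and $J$ has two descriptions:
\[
\Big\{\sum_{j=1}^r t_jE_j:\ \sum t_j=0\Big\}
=\Big\{\sum_{i=1}^r s_iA_i:\ \sum s_i=0\Big\}.
\]
Let $(T_a)$ be an orthonormal basis of this space. The systems $E_j/\sqrt k$ and $A_i/\sqrt{Nk}$ are both orthonormal. The projection onto the vectors of sum zero in $\C^r$ has diagonal entries $(r-1)/r$. Hence
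\[
\sum_aT_a^*T_a=\frac{r-1}{rk}\Big(I-\frac JN\Big),\qquad
\sum_a|T_a(y,x)|^2=\frac{r-1}{rk}\cdot\frac{1-\delta_{xy}}{N}.
\]
Take $S_a=\sqrt{rk/(r-1)}\,T_a$.
\end{proof}

The \emph{principal graph} of the action is bipartite. Its even vertices are the irreducible representations $w$ of $G$. Its odd vertices are the simple $G$-equivariant Hilbert $B$-modules $m$. We join $w$ to $m$ when $w$ occurs in $m$. By Frobenius reciprocity, this means that $m$ occurs in the module $w\otimes B$. The graph is locally finite. It is connected because $u$ generates $\Rep G$.

For a function $f$ on the vertices, let $\|df\|$ be the supremum of $|f(w)-f(m)|$ over all edges. Define a Markov operator $P$ by
\[
Pf(w)=\sum_m [w\otimes B:m]\,\frac{\dim m}{N\dim w}\,f(m),\qquad
Pf(m)=\sum_w [m:w]\,\frac{\dim w}{\dim m}\,f(w),
\]
where the dimensions are those of the underlying vector spaces.

\begin{prop}\label{curv}
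Suppose $\End(u)$ contains matrices satisfying \eqref{two}, and put $Q=(NP+1)/(N+1)$. Then
\[
\|d(Qf)\|\le\frac{N-1}{N+1}\,\|df\| .
\]
\end{prop}

\begin{proof}
Fix an irreducible representation $w$ on a space $H_w$. View operators on $H_w\otimes\C^N$ as $N\times N$ block matrices. Put $\mathcal A=\End(w\otimes u)$. Its block diagonal elements form the algebra $\mathcal A_0$ of endomorphisms of the equivariant module $w\otimes B$.

Let $\Theta(T)$ be the block diagonal part of $T$. If $\mu$ is the multiplication of $B=\C^N$, then
\[
\Theta(T)=(1\otimes\mu)(T\otimes1)(1\otimes\mu^*).
\]
Thus $\Theta$ is a trace preserving conditional expectation of $\mathcal A$ onto $\mathcal A_0$.

To a function $f$ we attach three commuting elements of $\mathcal A$:
\begin{itemize}
\item the scalar $f_0=f(w)$;
\item the central element $f_1$ of $\mathcal A_0$ that acts by $f(m)$ on every submodule of type $m$;
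\item the central element $f_2$ of $\mathcal A$ that acts by $f(w')$ on every subrepresentation of type $w'$.
\end{itemize}
The eigenvalues of $f_2-f_1$ are differences $f(w')-f(m)$ along edges. Hence
\begin{equation}\label{lip}
\|f_2-f_1\|\le\|df\|.
\end{equation}

Write $f_1=\mathrm{diag}(g_x)$. We claim that
\begin{equation}\label{three}
\frac1N\sum_xg_x=(Pf)_0,\qquad \Theta(f_2)=(Pf)_1,\qquad f_2\,(1\otimes J)=f_0\,(1\otimes J).
\end{equation}
The first left-hand side is an intertwiner of $w$. It is therefore a scalar, and we compute it by taking traces. The element $\Theta(f_2)$ is central in $\mathcal A_0$. Its value on a simple submodule $m$ is the normalized trace of $f_2$ on $m$, which is $Pf(m)$. The third identity holds because the range of $1\otimes J$ is a copy of $w$.

Now consider the completely positive map
\[
\Psi(T)=\sum_a\Theta\big((1\otimes S_a)^*\,T\,(1\otimes S_a)\big).
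\]
Its norm is $\|\Psi(1)\|=1-1/N$. Since $f_2$ commutes with each $1\otimes S_a$, the first identity in \eqref{two}, together with \eqref{three}, gives
\[
\Psi(f_2)=\Theta\big(f_2\,(1-1\otimes J/N)\big)=(Pf)_1-\frac{f_0}N .
\]
By the second identity in \eqref{two}, the $x$-th diagonal block of $\Psi(f_1)$ is $\frac1N\sum_{y\ne x}g_y$. Thus
\[
\Psi(f_1)=(Pf)_0-\frac{f_1}N .
\]
Subtracting, we obtain
\[
\Psi(f_2-f_1)=\frac{N+1}{N}\big((Qf)_1-(Qf)_0\big).
\]
By \eqref{lip}, the required bound holds on every edge at $w$. Every edge has an even endpoint, so the proof is complete.
\end{proof}

\begin{thm}\label{inf}
If $G\subset S_N^+$ is pseudocyclic and not doubly transitive, then its principal graph has diameter at most $N$. In particular, $G$ is finite.
\end{thm}

\begin{proof}
Put $\theta=(N-1)/(N+1)$, and let $f$ be the distance from a fixed vertex $v_0$. By Lemma \ref{frame} and Proposition \ref{curv}, $\|d(Q^jf)\|\le\theta^j$. Every function $h$ satisfies $|Qh-h|\le\frac N{N+1}\|dh\|$. Summing over $j$ gives, at every vertex,
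\[
|Q^jf-f|\le\frac N{N+1}\cdot\frac1{1-\theta}=\frac N2 .
\]
If $v$ is at distance $\ell$ from $v_0$, it follows that
\[
\ell\le N+|Q^jf(v)-Q^jf(v_0)|\le N+\ell\,\theta^j .
\]
Letting $j\to\infty$ gives $\ell\le N$. A locally finite graph of bounded diameter is finite, so $G$ has finitely many irreducible representations.
\end{proof}

\section{The main result}

The preceding sections combine as follows.

\begin{thm}\label{main}
(1). The primitive actions of weakly group-theoretical finite quantum groups on finite spaces are exactly those listed in Proposition \ref{forms}.

(2). Let $p$ be prime, and let $G\subset S_p^+$ be transitive. If $G$ is infinite, it is doubly transitive. If $G$ is finite and weakly group-theoretical, then there is a transitive group $\Gamma\subset S_p$ such that $G$ is a cocycle twist of $\Gamma$ or $G=\Gamma^\vee$.

(3). In both cases of (2), either $G$ is doubly transitive or, after relabelling the points, $G$ is an ordinary group of affine maps of $\Z/p$.
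\end{thm}

\begin{proof}
(1). The category $\Rep G$ is integral, so Theorem \ref{fin} applies. Conversely, the categories of types I--III are Morita equivalent to $\Rep\Gamma$, hence weakly group-theoretical.

(2). By \cite{HU}, $G$ is pseudocyclic, so the first assertion is Theorem \ref{inf}. For the second, the action is primitive, and type II is impossible because $p$ is not a square. Apply (1) and Proposition \ref{vee}.

(3). Suppose $G$ is not doubly transitive. By (2) it is a form of type I or III for some $\Gamma\subset S_p$. In either type, $\dim\End(u)$ is the number of orbits of $\Gamma$ on ordered pairs. So $\Gamma$ is not doubly transitive. By the classical theorem of Burnside, $\Gamma=\Z/p\rtimes H$ with $H\subset(\Z/p)^\times$.

In type III, $\Rep G$ consists of the $\Gamma$-equivariant bundles on $\Z/p\times\Z/p$. These are the $H$-equivariant $\Z/p$-graded vector spaces, so $\Rep G\simeq\Rep(\widehat{\Z/p}\rtimes H)$.

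In both types, then, $\Rep G$ is the representation category of a group with cyclic Sylow subgroups. Such a category has a unique fiber functor, so $G$ is an ordinary group. The classical theorem now applies to $G$ itself.
\end{proof}

For five points the hypothesis in (2) can be dropped. This refines the description of the principal graphs in \cite{Ba2}.

\begin{cor}
Up to isomorphism, $S_5^+$ has exactly nine transitive quantum subgroups:
\[
\Z/5,\quad D_5,\quad \Z/5\rtimes\Z/4,\quad A_5,\quad S_5,\quad
S_5^\tau,\quad A_5^\vee,\quad S_5^\vee,\quad S_5^+ .
\]
Here $S_5^\tau$ is the twist of $S_5$ along $K=\langle(12),(34)\rangle$.
\end{cor}

\begin{proof}
An irreducible standard invariant of index $5$ is either Temperley--Lieb--Jones, or that of a group-subgroup subfactor or its dual \cite{IMPPS,AMP}. The first case gives $S_5^+$ \cite{Ba1}. In the other cases Theorem \ref{main} applies. The three solvable groups $\Gamma$ give only classical forms, as in the proof of (3).

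A nontrivial subgroup of $S_5$ with a nondegenerate cocycle has square order, so it is a Klein four-group. There are two conjugacy classes of these, and each carries one nondegenerate cohomology class. The Klein group in $A_5$ has a regular orbit, so it fails the criterion of Proposition \ref{forms}.(1). The group $K$ satisfies it.

It remains to distinguish the quantum groups of equal order. If $S_5^\tau$ were classical, its $R$-matrix would be invariant under conjugation by $S_5$. Its support $K$ would then be normal, which it is not. Finally, $\Rep\Gamma^\vee$ contains $\Rep H$. So $A_5^\vee$ has a nontrivial one-dimensional representation, and $S_5^\vee$ has an irreducible representation of dimension two. Neither occurs for $A_5$, respectively for $S_5$ and its twist.
\end{proof}

\noindent\emph{Concluding Remarks.}
(1). A given finite space $B$ admits only finitely many primitive actions of weakly group-theoretical finite quantum groups, up to isomorphism. In types I and III the order divides $(\dim B)!$. In type II, an abelian normal subgroup of the preimage of $\Gamma$ in $SU(n)$ spans an invariant commutative subalgebra, so it is scalar. Jordan's theorem then bounds $|\Gamma|$. Without primitivity this finiteness already fails on four points \cite{BB}.

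(2). Consider a graph of prime order that is neither complete nor empty and whose quantum automorphism group is transitive. By Theorem \ref{main}.(2), that quantum group is finite. If it is weakly group-theoretical, the graph is a circulant without quantum symmetry.

(3). Two problems remain open here. The first is to remove the hypothesis in the finite case. By Theorems \ref{fin} and \ref{inf}, a counterexample to Burnside's alternative would be a finite quantum group whose Drinfeld center has a non-pointed core. The second is to classify the infinite doubly transitive quantum groups of prime degree. This includes the question whether $S_p$ is maximal in $S_p^+$ (see \cite{BB,Mc}).

\end{document}
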